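\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathrsfs}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\UU}{\mathscr U}
\newcommand{\BB}{\mathscr B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Diametral dimensions of Fr\'echet-Schwartz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demeulenaere, Frerick, and Wengenroth proved that four versions of the diametral dimension agree for hilbertizable Fr\'echet-Schwartz spaces.
We give a short proof in which the Hilbert space theory is replaced by one chain of inclusions between $0$-neighbourhoods.
It applies to every Fr\'echet-Schwartz space and thus confirms, for this whole class, a claim of Bessaga, Mityagin, Pe{\l}czy\'nski, and Rolewicz.
\end{abstract}

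\maketitle

\section{Widths and the four diametral dimensions}

Let $X$ be a locally convex space, $\UU_0(X)$ the family of its absolutely convex $0$-neighbourhoods, and $\BB(X)$ the family of its bounded sets.
The {\em Kolmogorov widths} of a set $A\subseteq X$ with respect to $U\in\UU_0(X)$ are the numbers
\[
  \delta_n(A,U)=\inf\{\delta>0: A\subseteq \delta U+L \text{ for some subspace $L$ with $\dim L\le n$}\},\quad n\in\N_0.
\]
They increase with $A$. We call $A$ {\em $U$-precompact} if, for each $\eps>0$, there is a finite set $F\subseteq A$ with $A\subseteq \eps U+F$.
This property passes to subsets, and $X$ is a {\em Schwartz space} if each $U\in\UU_0(X)$ contains a $U$-precompact $V\in\UU_0(X)$.

The inclusion $A\subseteq \eps U+F$ gives $\delta_n(A,U)\le \eps+\delta_n(F,U)$, and the last term vanishes as soon as $n\ge |F|$.
Every $U$-precompact set $A$ therefore satisfies
\begin{equation}\label{finite}
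  \delta_n(A,U)=\sup\{\delta_n(F,U): F\subseteq A \text{ finite}\} \quad\text{and}\quad \lim_{n\to\infty}\delta_n(A,U)=0.
\end{equation}
Nothing else about widths is needed for the main theorem.

The classical {\em diametral dimension} and its counterpart for bounded sets consist of sequences $\xi\in\R^{\N_0}$:
\begin{align*}
  \Delta(X)&=\{\xi: \forall\, U\in\UU_0(X)\ \exists\, V\in\UU_0(X)\quad \xi_n\delta_n(V,U)\to 0\},\\
  \Delta_b(X)&=\{\xi: \forall\, U\in\UU_0(X)\ \forall\, B\in\BB(X)\quad \xi_n\delta_n(B,U)\to 0\}.
\end{align*}
Since $V$ can always be made smaller, we take $V\subseteq U$, so that all widths are finite.

The claim that these two spaces agree for Fr\'echet spaces goes back to Mityagin \cite[proposition 9]{Mi61}, who refers to joint work with Bessaga, Pe{\l}czy\'nski, and Rolewicz.
It fails for Montel spaces which are not Schwartz. Terzio\v{g}lu \cite[proposition 1]{Ter13} stated it for quasinormable Fr\'echet spaces.
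Demeulenaere, Frerick, and Wengenroth \cite{DFW}, to whom we refer for the history, recovered only a variant of that statement and formulated the Fr\'echet-Schwartz case as a conjecture.
They proved it for hilbertizable spaces, that is, when the topology is given by semi-scalar products \cite[theorem 1.4]{DFW}.
Other sufficient conditions are due to Bastin and Demeulenaere \cite{BD17}, and the general case was presented as open in \cite{De17}.

The purpose of this note is a simpler proof of the theorem of \cite{DFW}, which turns out to need no hypothesis on the seminorms.
That theorem involves two further spaces, $\Delta^\infty(X)$ and $\Delta_b^\infty(X)$. They are defined like $\Delta(X)$ and $\Delta_b(X)$, with ``is bounded'' in place of ``$\to 0$''.
As $B\subseteq tV$ implies $\delta_n(B,U)\le t\,\delta_n(V,U)$, one always has
\begin{equation}\label{square}
\begin{array}{ccccc}
  \Delta(X)&\subseteq&\Delta_b(X)&\subseteq&\Delta_b^\infty(X),\\[2pt]
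  \Delta(X)&\subseteq&\Delta^\infty(X)&\subseteq&\Delta_b^\infty(X).
\end{array}
\end{equation}
We shall reverse both inclusions of the second row. The one on the right is \cite[proposition 1.1]{DFW}, and the argument is theirs, shortened by means of \eqref{finite}.

\begin{Prop}\label{bounded}
If $X$ is a metrizable Schwartz space, then $\Delta_b^\infty(X)\subseteq\Delta^\infty(X)$.
\end{Prop}

\begin{proof}
Given $\xi\in\Delta_b^\infty(X)$ and $U\in\UU_0(X)$, let $(U_k)_{k\in\N}$ be a decreasing basis of $\UU_0(X)$ consisting of $U$-precompact subsets of $U$.
Suppose that $\sup_n|\xi_n|\delta_n(U_k,U)>k$ for every $k$. By \eqref{finite}, this inequality remains true with a suitable finite set $F_k\subseteq U_k$ in place of $U_k$.
Then $B=\bigcup_k F_k$ satisfies $\sup_n|\xi_n|\delta_n(B,U)=\infty$. But $B$ is bounded, as each $U_k$ misses only finitely many of its points. This contradicts $\xi\in\Delta_b^\infty(X)$.
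\end{proof}

For the inclusion on the left, \cite{DFW} passes to local Hilbert spaces, identifies widths with singular numbers, and estimates products of compact operators through Schmidt representations and adjoints.
The next inequality replaces all of this. Its proof uses one approximating subspace twice.

\begin{Prop}\label{twice}
Let $W\subseteq V\subseteq U$ belong to $\UU_0(X)$ and let $V$ be $U$-precompact. For each $\eps>0$ there is $C>0$ such that
\[
  \delta_n(W,U)\le \eps\,\delta_n(W,V)+C\,\delta_n(W,V)^2 \quad\text{for all $n\in\N_0$.}
\]
\end{Prop}

\begin{proof}
We have $V\subseteq \eps U+F$ with a finite set $F$, and $W$ absorbs $F$. Hence $V\subseteq \eps U+CW$ for some $C>0$.
If $W\subseteq \delta V+L$ with $\delta>0$ and $\dim L\le n$, then
\[
  W\subseteq \eps\delta U+C\delta W+L\subseteq \eps\delta U+C\delta^2V+L\subseteq(\eps\delta+C\delta^2)U+L.
\]
Now take the infimum over all such $\delta$.
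\end{proof}

\begin{Prop}\label{null}
If $X$ is a Schwartz space, then $\Delta^\infty(X)\subseteq\Delta(X)$.
\end{Prop}

\begin{proof}
Let $\xi\in\Delta^\infty(X)$ and $U\in\UU_0(X)$. Pick a $U$-precompact $V\subseteq U$ in $\UU_0(X)$, and then $W\subseteq V$ in $\UU_0(X)$ with $M=\sup_n|\xi_n|\delta_n(W,V)<\infty$.
After shrinking, $W$ is $V$-precompact, so that $\delta_n(W,V)\to0$ by \eqref{finite}. For every $\eps>0$, proposition \ref{twice} yields
\[
  |\xi_n|\delta_n(W,U)\le M\big(\eps+C\delta_n(W,V)\big)\longrightarrow M\eps .
\]
Thus $\xi_n\delta_n(W,U)\to0$.
\end{proof}

Propositions \ref{bounded} and \ref{null} give $\Delta_b^\infty(X)\subseteq\Delta(X)$, so all inclusions in \eqref{square} are equalities:

\begin{Theo}\label{main}
Every metrizable Schwartz space $X$ satisfies
\[
  \Delta(X)=\Delta_b(X)=\Delta^\infty(X)=\Delta_b^\infty(X).
\]
This applies to all Fr\'echet-Schwartz spaces, hilbertizable or not, and hence to all nuclear Fr\'echet spaces.
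\end{Theo}

The idea behind proposition \ref{twice} has precedents. Substituting an inclusion into itself is a device from the proof of \cite[theorem 2.1]{DFW}, where it serves to find prominent sets.
Closer still is a lemma of Ostrovskii and Shulman \cite[lemma 6.1]{OS09}: for a compact set $K$ and a compact operator $T$ in Banach spaces, the widths of $T(K)$ are of smaller order than those of $K$,
if each set is measured inside its closed linear span. For $V$-precompact $W$, the relation $\delta_n(W,U)=o(\delta_n(W,V))$ used above is their lemma read in the local Banach spaces,
and we claim no novelty for it.

Whether the restriction to closed spans can be dropped is asked in \cite[problem 8.1]{OO13}, and it is such an unrestricted statement that \cite{DFW} proposes as a way to reach all Schwartz spaces.
Our point is that the restriction costs nothing here, because a $0$-neighbourhood spans the whole space.

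\section{Spaces which are not Schwartz}

Outside the class of Schwartz spaces, the comparison of $\Delta$ and $\Delta_b$ is elementary and already contained in \cite{DFW}.
It rests on the standard fact that a set absorbed by $U$ is $U$-precompact if its widths with respect to $U$ tend to $0$, see \cite[proposition 1.2]{Pi85}.
Together with theorem \ref{main} this determines exactly when the original claim is true.

\begin{Cor}
A Fr\'echet space $X$ satisfies $\Delta(X)=\Delta_b(X)$ if and only if it is a Schwartz space or fails to be a Montel space.
\end{Cor}

\begin{proof}
Schwartz spaces are covered by theorem \ref{main}. If $X$ is not Montel, some bounded set $B$ is not $U$-precompact for some $U\in\UU_0(X)$.
The decreasing sequence $\delta_n(B,U)$ then has a positive limit, whence $\Delta_b(X)\subseteq c_0\subseteq\Delta(X)$.
If $X$ is Montel but not Schwartz, the constant sequence $1$ lies in $\Delta_b(X)$ by \eqref{finite}, and the fact just quoted shows that it does not lie in $\Delta(X)$.
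\end{proof}

Quasinormable Montel spaces are Schwartz, so the corollary also gives Terzio\v{g}lu's statement \cite[proposition 1]{Ter13} in its original form.

\end{document}
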